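\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\db}{\overline\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Sharp weighted estimates for Beltrami equations\\ with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the sharp $A_p$ theorem for the generalized Beltrami equation with measurable coefficients. The a priori estimate in $L^p(\omega)$ holds exactly when a Muckenhoupt characteristic built from four quasiconformal maps is finite. Its constant is at most the power $\max\{1,1/(p-1)\}$ of this characteristic, times a factor depending only on $p$ and the ellipticity. As an application, we determine how the constant in the theorem of Clop and Cruz depends on the weight and on the oscillation of the coefficients.
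\end{abstract}

\section{Introduction}

Let $\mu,\nu:\C\to\C$ be measurable, with $|\mu|+|\nu|\le k<1$. Our subject is the equation
\begin{equation}\label{eq}
\LL f:=\db f-\mu\,\partial f-\nu\,\overline{\partial f}=g .
\end{equation}
For $g\in L^2(\C)$ it has one solution, up to constants, in $\dot W^{1,2}=\{f\in W^{1,2}_{loc}(\C):Df\in L^2(\C)\}$. Given $1<p<\infty$ and a weight, that is, a measurable function with $0<\omega<\infty$ almost everywhere, we write $N_p(\omega)\in[0,\infty]$ for the best constant in
\begin{equation}\label{apriori}
\|Df\|_{L^p(\omega)}\le N_p(\omega)\,\|\LL f\|_{L^p(\omega)},\qquad f\in\dot W^{1,2}.
\end{equation}
Without a weight, \eqref{eq} is well posed for $1+k<p<1+1/k$ by Astala, Iwaniec and Saksman \cite{AIS}, and for all $p$ if the coefficients are compactly supported $VMO$ functions, by Iwaniec \cite{Iwa} and Koski \cite{Kos}. For the latter coefficients, Clop and Cruz \cite{CC} proved existence, uniqueness and the a priori estimate in $L^p(\omega)$ for every $\omega\in A_p$. Their argument is by compactness and gives no value for the constant.

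Later work deals mostly with equations in divergence form. There $VMO$ can be relaxed to small, or partially small, $BMO$ norm \cite{AMP,BP}. Saari, Wang and Wei \cite{SWW} obtained the sharp power of $[\omega]_{A_p}$ under a Dini condition on the coefficients, and noted the lack of a good bound in the $VMO$ case. For measurable coefficients there are sufficient conditions of the form $\omega\in A_q\cap RH_s$ \cite{AM,BFP}. Shen \cite{Shen} found a necessary and sufficient one when $p=2$ and $\omega\in A_1$, namely a weighted reverse H\"older inequality for all local solutions.

We treat all coefficients, exponents and weights, and obtain the sharp bound. Let $\HH$ consist of $0$ and the homeomorphic $W^{1,2}_{loc}(\C)$ solutions of $\LL\phi=0$ with $\phi(0)=0$. This is a real vector space of dimension two (see \cite[Sections 6.2 and 8.2]{AIM} and \cite{AJ}). For a square $Q$ we set
$$
\|\phi\|_Q=\Big(\fint_Q|\partial\phi|^2\Big)^{1/2},\qquad
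W_Q(z)=\max_{\phi\in\HH\setminus\{0\}}\frac{|\partial\phi(z)|}{\|\phi\|_Q}.
$$
If $\phi_1,\phi_2$ is an orthonormal basis of $(\HH,\|\cdot\|_Q)$, then
\begin{equation}\label{basis}
W_Q\le|\partial\phi_1|+|\partial\phi_2|\le 2W_Q .
\end{equation}
Let $\LL'$ be the operator with coefficients $\mu,\overline\nu$, and let $\HH'$, $W'_Q$ be the objects attached to it. Define
$$
[\omega]_{A_p(\LL)}=\sup_Q\Big(\fint_Q W_Q^{\,p}\,\omega\Big)\Big(\fint_Q (W'_Q)^{p'}\,\omega^{1-p'}\Big)^{p-1}.
$$

\begin{thm}\label{main}
Let $1<p<\infty$. There are $c,C>0$, depending only on $k$ and $p$, such that for every weight $\omega$
$$
c\,[\omega]_{A_p(\LL)}^{\frac1{2p}}\le N_p(\omega)\le C\,[\omega]_{A_p(\LL)}^{\max\{1,\frac1{p-1}\}} .
$$
If these quantities are finite and $\omega\in A_p$, then for every $g\in L^p(\omega)$ equation \eqref{eq} has a solution $f\in W^{1,1}_{loc}$ with $Df\in L^p(\omega)$. It is unique up to a constant, and $\|Df\|_{L^p(\omega)}\le N_p(\omega)\|g\|_{L^p(\omega)}$.
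\end{thm}

For $\mu=\nu=0$ we have $W_Q=W_Q'=1$, and the upper bound is the theorem of Petermichl and Volberg \cite{PV}, whose exponent cannot be lowered \cite{DGPP}. The case $\nu=0$ reduces to this one by the quasiconformal change of variables in \cite{AIS,CC}. For example, if $\nu=0$ and $\mu$ is the dilatation of $z|z|^\beta$, $\beta>-1$, then
\begin{equation}\label{powers}
N_p(|z|^\alpha)<\infty\iff -2-p\beta<\alpha<2(p-1)+p\beta .
\end{equation}
The new case is $\nu\neq0$. There the change of variables leads only to a reduced Beltrami equation, and different elements of $\HH$ may have derivatives of very different sizes. This resembles a problem with a matrix weight. For matrix weights the linear $A_2$ bound is false \cite{DPTV}, but here the scalar exponent survives.

The upper bound comes from the following pointwise estimate. Call a family $\FF$ of squares \emph{nested} if any two members are disjoint or one contains the other. Call it \emph{sparse} if there are pairwise disjoint sets $E_Q\subset Q$, $Q\in\FF$, with $|E_Q|\ge|Q|/18$.

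\begin{thm}\label{sparse}
Let $f\in\dot W^{1,2}$, and let $g=\LL f$ vanish outside a square $Q_0$. There are nested sparse families $\FF_1,\dots,\FF_9$ such that
$$
|\partial f|\le C(k)\sum_{j=1}^9\sum_{Q\in\FF_j}\Big(\fint_Q|g|\,W'_Q\Big)W_Q\,\chi_Q\qquad\text{a.e. in }Q_0 .
$$
\end{thm}

Theorem \ref{main} leads to a bound in terms of the coefficients alone, which appears to be new also for $\nu=0$. Let $Q(z,r)$ be the square with center $z$ and side $r$, and consider the truncated Dini integral
$$
\Gamma(\eps)=\sup_{z\in\C}\int_0^\infty\big(\delta(Q(z,r))-\eps\big)_+\frac{dr}r,\qquad
\delta(Q)=\Big(\fint_Q|\mu-\mu_Q|^2+|\nu-\nu_Q|^2\Big)^{1/2}.
$$

\begin{thm}\label{dini}
Let $1<p<\infty$, $\omega\in A_p$ and $A=[\omega]_{A_p}^{\max\{1,\frac1{p-1}\}}$. Then
\begin{equation}\label{dinibound}
N_p(\omega)\le C\,A\,\exp\big(C\,\Gamma(c/A)\big),
\end{equation}
where $c,C>0$ depend only on $k$ and $p$. If $\Gamma(\eps)<\infty$ for all $\eps>0$, then the weights with $N_p(\omega)<\infty$ are exactly the $A_p$ weights.
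\end{thm}

Compactly supported $VMO$ coefficients have $\Gamma(\eps)<\infty$ for all $\eps>0$, so we recover the theorem of Clop and Cruz, with an explicit constant and a converse. The bound is linear in $A$ if $\Gamma(0)<\infty$, and also if the $BMO$ norms of $\mu,\nu$ are at most $c/A$. (A threshold of this linear type, in terms of $p$, was found in \cite{BDGP}.) We will see that the exponential factor in \eqref{dinibound} is optimal apart from the values of $c$ and $C$.

We can also say precisely for which coefficients the conclusion of Clop and Cruz is true.

\begin{cor}\label{class}
Fix $1<p<\infty$. The following are equivalent.
\begin{enumerate}
\item[(a)] For every $\omega\in A_p$ and $g\in L^p(\omega)$, equation \eqref{eq} has a solution with $Df\in L^p(\omega)$, unique up to a constant.
\item[(b)] $\sup_Q\fint_Q(W_Q+W_Q')^q<\infty$ for every $1<q<\infty$.
\end{enumerate}
\end{cor}

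Since $\nu$ is arbitrary, second order equations are covered as well.

\begin{cor}\label{div}
Let $\mathbf a:\R^2\to\R^{2\times2}$ be measurable, bounded and uniformly elliptic, and let
$$
\mu=\frac{\mathbf a_{22}-\mathbf a_{11}-i(\mathbf a_{12}+\mathbf a_{21})}{1+\operatorname{tr}\mathbf a+\det\mathbf a},\qquad
\nu=\frac{1-\det\mathbf a+i(\mathbf a_{12}-\mathbf a_{21})}{1+\operatorname{tr}\mathbf a+\det\mathbf a}.
$$
The solutions of $\dv(\mathbf a\nabla u)=\dv F$ with $\nabla u,F\in L^2$ satisfy $\|\nabla u\|_{L^p(\omega)}\le N\|F\|_{L^p(\omega)}$ for some $N<\infty$ if and only if $[\omega]_{A_p(\LL)}<\infty$. One can take $N=C[\omega]_{A_p(\LL)}^{\max\{1,1/(p-1)\}}$, with $C$ depending only on $p$ and the ellipticity bounds.
\end{cor}

Theorem \ref{sparse} is proved in Section \ref{s2} and Theorem \ref{main} in Section \ref{s3}. Section \ref{s4} contains the remaining proofs and answers two questions from \cite{CC}. Squares are half open, with sides parallel to the axes. We write $\ell(Q)$ for the side, $\lambda Q$ for the concentric dilate and $b_Q$ for the mean of a function $b$. Also, $|Df|=|\partial f|+|\db f|$, $K=\frac{1+k}{1-k}$, $\sigma=\omega^{1-p'}$, and $M$ is the maximal operator over squares. Unless we say otherwise, $c$, $C$ and the constants implicit in $\approx$ depend only on $k$ and on the exponents involved. Standard facts on weights can be found in \cite{GR}.

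\section{Sparse domination}\label{s2}

For $g\in L^2$ put $Sg=\partial f$, where $f\in\dot W^{1,2}$ solves \eqref{eq}. In terms of the Beurling transform, $S=\B(I-\mu\B-\nu\overline\B)^{-1}$. Thus $\|Sg\|_2\le\|g\|_2/(1-k)$, and
\begin{equation}\label{DfS}
|Sg|\le|Df|\le2|Sg|+|g| .
\end{equation}
We use the real pairing $\langle g,h\rangle=\Re\int gh$. For $f,F\in\dot W^{1,2}$ one has $\int\partial f\,\db F=\int\db f\,\partial F$, and hence $\langle\partial f,\LL'F\rangle=\langle\LL f,\partial F\rangle$. So the operator $S'$ attached to $\LL'$ satisfies
$$\langle Sg,h\rangle=\langle g,S'h\rangle .$$
Everything we prove for $\LL$ applies to $\LL'$, and is invariant under translations and dilations.

We need three classical facts, for which we refer to \cite[Chapters 3, 5 and 13]{AIM}. In the first two, $\phi:\C\to\C$ is $K^2$-quasiconformal.
\begin{enumerate}
\item[(Q1)] (Quasisymmetry.) If $x,y\in2Q$ and $|x-y|\ge\ell(Q)/4$, then
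$$\ell(Q)\|\phi\|_Q\approx\diam\phi(Q)\approx|\phi(x)-\phi(y)| .$$
In particular $\|\phi\|_{\lambda Q}\approx\|\phi\|_Q$ and $W_{\lambda Q}\approx W_Q$ for fixed $\lambda$.
\item[(Q2)] (The Jacobian is an $A_\infty$ weight.) There is $\tau=\tau(k)>0$ such that
$$\fint_Q\big(|\partial\phi|/\|\phi\|_Q\big)^t\le C\qquad\text{for }-\tau\le t\le2+\tau .$$
By H\"older's inequality, for $E\subset Q$ and $p\ge 1$,
\begin{equation}\label{lower}
\int_E|\partial\phi|^p\ge c\,\big(|E|/|Q|\big)^{1+p/\tau}\,|Q|\,\|\phi\|_Q^p .
\end{equation}
\item[(Q3)] If $f$ is $K$-quasiregular in the interior of $2Q$ and $s>0$, then
$$\diam f(\tfrac32Q)\le C\,\ell(Q)\Big(\fint_{2Q}|\partial f|^s\Big)^{1/s}.$$
This is Morrey's inequality combined with the weak reverse H\"older inequality, in which the exponent on the right can be lowered at will \cite{IN}.
\end{enumerate}

The first lemma says that every local solution is Lipschitz with respect to $(\phi_1,\phi_2)$. The idea that solutions gain regularity in harmonic coordinates is familiar from homogenization; see Owhadi and Zhang \cite{OZ}.

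\begin{lem}\label{point}
Let $f\in W^{1,2}(2Q)$ solve $\LL f=0$ in $2Q$, and let $s>0$. Then
$$|\partial f|\le C\,W_Q\,\Big(\fint_{2Q}|\partial f|^s\Big)^{1/s}\qquad\text{a.e. in }Q .$$
\end{lem}

\begin{proof}
Write $a=(\fint_{2Q}|\partial f|^s)^{1/s}$ and fix $x\ne y$ in $Q$. The real linear map $\phi\mapsto\phi(y)-\phi(x)$ from $\HH$ to $\C$ is injective, hence onto. Choose $\phi\in\HH$ with $\phi(y)-\phi(x)=f(y)-f(x)$. Then
$$G=(\phi-\phi(x))-(f-f(x))$$
is quasiregular and vanishes at $x$ and $y$. On the boundary of $\frac32Q$ we have $|\phi-\phi(x)|\ge c\,\ell(Q)\|\phi\|_Q$ by (Q1), and $|f-f(x)|\le C\ell(Q)a$ by (Q3). If $c\|\phi\|_Q>Ca$, then $G$ winds once around $0$ along this boundary. A nonconstant quasiregular map has isolated zeros of positive index, so $G$ would have only one zero inside. Therefore $\|\phi\|_Q\le Ca$, and with $\phi_1,\phi_2$ as in \eqref{basis},
$$|f(y)-f(x)|\le Ca\,\big(|\phi_1(y)-\phi_1(x)|+|\phi_2(y)-\phi_2(x)|\big).$$
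Now let $y\to x$ at a point where $f,\phi_1,\phi_2$ are differentiable.
\end{proof}

To compare $W_P$ with $W_Q$ we introduce
$$V_Q(z)=\min_{\phi\in\HH\setminus\{0\}}\frac{|\partial\phi(z)|}{\|\phi\|_Q}\le W_Q(z).$$
If $V_Q\ge t$ on half of a square $P$, then $\|\phi\|_P\ge t\|\phi\|_Q/2$ for all $\phi\in\HH$. That is,
\begin{equation}\label{compare}
|P\cap\{V_Q<t\}|\le\tfrac12|P|\quad\Longrightarrow\quad W_P\le\frac2t\,W_Q .
\end{equation}
The next lemma is a form of the Jacobian bounds of Alessandrini and Nesi \cite{AN}; see also \cite{AJ}. We use their change of variables, but replace the theory of adjoint equations by a direct argument.

\begin{lem}\label{wronsk}
For $0<t<1$ one has $|Q\cap\{V_Q<t\}|\le Ct^c|Q|$.
\end{lem}

\begin{proof}
Let $\ell(Q)=1$, take $\phi_1,\phi_2$ as in \eqref{basis}, and put $F=\phi_2\circ\phi_1^{-1}$ and $v=|\Im\partial F|$. For every real $s$ the map
$$F_s(\zeta)=F(\zeta)-s\zeta=(\phi_2-s\phi_1)\circ\phi_1^{-1}(\zeta)$$
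is $K^2$-quasiconformal. So almost everywhere $|\db F|\le|\partial F-s|$ for all rational $s$, which gives $|\db F|\le v$. The horizontal derivative of $\Im F$ is therefore at most $2v$ in modulus.

Let $R$ be any square, of side $\ell$. By Fubini's theorem some horizontal segment $[x,x+\ell]$ across $R$ satisfies $|\Im(F(x+\ell)-F(x))|\le2\ell\fint_Rv$. Take $s=\Re(F(x+\ell)-F(x))/\ell$. Since $v\le|\partial F_s|$, (Q1) yields
\begin{equation}\label{rh}
\Big(\fint_Rv^2\Big)^{1/2}\le\|F_s\|_R\le\frac C\ell\,|F_s(x+\ell)-F_s(x)|\le C\fint_Rv .
\end{equation}
Thus $v\in A_\infty$, with constants depending on $k$.

Now choose $R\supset\phi_1(Q)$ with $\ell(R)\approx1$. For all $s$ we have $\|F_s\|_R\ge c\diam(\phi_2-s\phi_1)(Q)\ge c$. Hence $\fint_Rv\ge c$ by \eqref{rh}, and the $A_\infty$ property gives $|R\cap\{v<t\}|\le Ct^c$. By \eqref{lower} with $p=2$, the preimage of this set under $\phi_1$ meets $Q$ in measure at most $Ct^c$. By (Q2) the same is true of $\{|\partial\phi_1|<t\}$. Outside these two sets, the chain rule for Jacobians gives
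$$|\partial(\phi_2-s\phi_1)|\ge c\,(v\circ\phi_1)\,|\partial\phi_1|\ge c\,t^2\qquad\text{for all }s\in\R .$$
The same holds with $\phi_1$ and $\phi_2$ exchanged. Every unit vector of $\HH$ has the form $\alpha(\phi_2-s\phi_1)$ or $\alpha(\phi_1-s\phi_2)$ with $|\alpha|\ge1/2$. So $V_Q\ge ct^2$ on $Q$ outside a set of measure $Ct^c$.
\end{proof}

We next prove a substitute for the weak type $(1,1)$ inequality.

\begin{lem}\label{kolm}
There is $s=s(k)\in(0,1)$ such that, whenever $g\in L^2$ vanishes outside $Q$,
$$\Big(\fint_Q|Sg|^s\Big)^{1/s}\le C\fint_Q|g|\,W'_Q .$$
\end{lem}

\begin{proof}
We first claim that for any square $P$ there is $g^P\in L^2$, vanishing outside $3P$, with
\begin{equation}\label{replace}
Sg^P=S(g\chi_P)\ \text{ outside }3P,\qquad\|g^P\|_2\le C|P|^{1/2}\fint_P|g|\,W'_P .
\end{equation}
If $\|h\|_2=1$ and $h=0$ on $2P$, then $|S'h|\le C|P|^{-1/2}W'_P$ on $P$ by Lemma \ref{point}. By duality, the solution $f\in\dot W^{1,2}$ of $\LL f=g\chi_P$ satisfies
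$$\|Df\|_{L^2(\C\setminus2P)}\le C|P|^{1/2}\fint_P|g|\,W'_P .$$
Normalize $f$ to have mean zero on $3P\setminus2P$. Take a smooth $\xi$ supported in the interior of $3P$, with $0\le\xi\le1$, $\xi=1$ on $2P$ and $|D\xi|\le C/\ell(P)$. By Poincar\'e's inequality on $3P\setminus2P$, the function $g^P=\LL((1-\xi)f)$ satisfies \eqref{replace}.

Now assume $|Q|=1$ and $\int|g|W'_Q=1$, and let $t>0$ be small. By Lemma \ref{wronsk} for $3Q$, the set $E=3Q\cap\{V'_Q<t\}$ has measure at most $Ct^c$. Hence so does the open set
$$\Omega=\{M(gW'_Q)>1/t\}\cup\{M\chi_E>1/(2C_0^2)\}.$$
Here $C_0$ is the absolute constant in Whitney's decomposition: $\Omega$ is a disjoint union of squares $P$ such that the squares $3P$ lie in $\Omega$ and have bounded overlap, while $C_0P\not\subset\Omega$. If such a $P$ meets $Q$, then $P\subset3Q$ because $t$ is small. Moreover $|P\cap E|\le|P|/2$ and $\fint_P|g|W'_Q\le C/t$. So \eqref{compare} and \eqref{replace} give $\|g^P\|_2\le Ct^{-2}|P|^{1/2}$. Almost everywhere on $Q\setminus\Omega$ we have $|g|W_Q'\le1/t$ and $W'_Q\ge t$, so that $|g|\le t^{-2}$. Consequently
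$$\tilde g=g\chi_{Q\setminus\Omega}+\sum_Pg^P$$
satisfies $\|\tilde g\|_2\le Ct^{-2}$, and $S\tilde g=Sg$ outside $\Omega$. By Chebyshev's inequality,
$$|\{|Sg|>t^{-3}\}|\le|\Omega|+Ct^2\le Ct^c ,$$
and any small enough $s$ will do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sparse}]
We follow the recursive scheme of Lerner and Ombrosi \cite{LO}, which was applied to elliptic equations in \cite{SWW}. An additional stopping condition keeps $W_P$ under control. For a square $Q$ put
$$u_Q=S(g\chi_{3Q}),\qquad a_Q=\fint_{3Q}|g|\,W'_Q .$$
Lemma \ref{kolm} gives $\fint_{3Q}|u_Q|^s\le Ca_Q^s$. Let $E=Q\cap\{\min(V_Q,V'_Q)<1/\Lambda\}$. The \emph{successors} of $Q$ are the maximal dyadic subsquares $P$ of $Q$ for which at least one of the inequalities
$$
\fint_{3P}|u_Q|^s>\Lambda a_Q^s,\qquad\fint_{3P}|g|\,W'_Q>\Lambda a_Q,\qquad|P\cap E|>\frac{|P|}8
$$
holds. By the weak type of $M$ and Lemma \ref{wronsk}, we can fix $\Lambda=\Lambda(k)$ so that they cover at most half of $Q$. Almost everywhere on the rest of $Q$ we have $|u_Q|\le Ca_Q$ and $W_Q\ge1/\Lambda$.

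Let $P$ be a successor. All three inequalities fail for its dyadic parent, so
$$\fint_{3P}|u_Q|^s\le4\Lambda a_Q^s,\qquad\fint_{3P}|g|\,W'_Q\le4\Lambda a_Q,\qquad|P\cap E|\le\frac{|P|}2 .$$
By \eqref{compare}, $W_P\le2\Lambda W_Q$ and $W'_P\le2\Lambda W'_Q$. It follows that $a_P\le Ca_Q$, and then that $\fint_{3P}|u_Q-u_P|^s\le Ca_Q^s$. Now $u_Q-u_P=\partial F$, where $\LL F=g\chi_{3Q\setminus3P}$ vanishes in $3P$. Lemma \ref{point} gives $|u_Q-u_P|\le Ca_QW_P\le Ca_QW_Q$ on $P$. We have shown that
$$|u_Q|\chi_Q\le Ca_QW_Q\chi_Q+\sum_P|u_P|\chi_P ,$$
where $P$ runs over the successors of $Q$.

Iterate, starting from $u_{Q_0}=\partial f$, and let $\FF$ be the family of all squares obtained. The $n$-th generation has measure at most $2^{-n}|Q_0|$, so $|\partial f|\le C\sum_{Q\in\FF}a_QW_Q\chi_Q$ almost everywhere in $Q_0$. By (Q1) we may replace $W_Q$, $W'_Q$, $\chi_Q$ by $W_{3Q}$, $W'_{3Q}$, $\chi_{3Q}$. The family $\{3Q:Q\in\FF\}$ is sparse, as one sees by removing from each $Q$ its successors. Finally, the triples of the squares of a dyadic lattice split into nine dyadic lattices, by the three lattice theorem of \cite{LN}.
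\end{proof}

\section{A priori estimates}\label{s3}

The usual proof of the sharp bound for a sparse operator \cite{CMP} relies on the maximal operator of a fixed measure. Our measure $W_Q^p\,\omega$ changes with $Q$, so we use the following embedding instead.

\begin{lem}\label{embed}
Let $\FF$ be a finite nested family. Let $G_Q\subset Q$, $Q\in\FF$, be disjoint sets with $|G_Q|\ge|Q|/36$, and suppose that $\omega\ge m_Q>0$ on $G_Q$. Assume that $U_Q=\fint_QW_Q^p\,\omega$ is finite, and put $\eps_Q=m_Q/U_Q$. Then $\eps_Q\le C$, and for every measurable $h$
$$\sum_{Q\in\FF}|Q|\Big(\eps_Q\,m_Q^{-1/p}\fint_Q|h|\,W_Q\Big)^{p'}\le C\int|h|^{p'}\sigma .$$
\end{lem}

\begin{proof}
All squares in this proof belong to $\FF$. For $\phi\in\HH\setminus\{0\}$, let $\rho$ be the measure with density $|\partial\phi|^p\omega$. The definition of $W_P$ and \eqref{lower} give
$$\eps_P\,\rho(P)\le m_P\,|P|\,\|\phi\|_P^p\le C\rho(G_P).$$
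Hence $\eps_P\le C$, and $\sum_{P\subset R}\eps_P\,\rho(P)\le C\rho(R)$ for every $R$. The point is that the same numbers $\eps_P$ work for all $\phi$. Let $T_Q=\sum_{P\subset Q}\eps_P\chi_P$. Expanding the power and summing from the smallest square outwards, we get for each integer $n\ge1$
$$\int_QT_Q^n\,d\rho\le n!\sum_{Q\supset P_1\supset\dots\supset P_n}\eps_{P_1}\cdots\eps_{P_n}\,\rho(P_n)\le n!\,C^n\rho(Q).$$
Apply this to the two maps in \eqref{basis} to obtain
$$\fint_Q(1+T_Q)^{2p/p'}\,W_Q^p\,\omega\le CU_Q .$$
Since $\eps_Qm_Q^{-1/p}U_Q^{1/p}=\eps_Q^{1/p'}$, H\"older's inequality gives
$$|Q|\Big(\eps_Q\,m_Q^{-1/p}\fint_Q|h|\,W_Q\Big)^{p'}\le C\int_Q\frac{\eps_Q}{(1+T_Q)^2}\,|h|^{p'}\sigma .$$
If the squares containing a point $z$ are listed in increasing order, the numbers $T_Q(z)$ are the partial sums of the numbers $\eps_Q$. Therefore
$$\sum_{Q\ni z}\frac{\eps_Q}{(1+T_Q(z))^2}\le\int_0^\infty\frac{dt}{(1+t)^2}=1 ,$$
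and the lemma follows by summing over $Q$.
\end{proof}

For the lower bound in Theorem \ref{main} we need a quantitative Runge approximation. Let $Q^*=Q+10\,\ell(Q)$.

\begin{lem}\label{runge}
If $E\subset Q^*$ and $|E|\ge|Q|/2$, then there are $g_1,g_2$ with $|g_j|\le C\chi_E$ and
$$W_Q\le|Sg_1|+|Sg_2|\qquad\text{a.e. in }Q .$$
\end{lem}

\begin{proof}
Let $Q=Q(0,1)$. We claim that for each $\eps>0$ there is $\Lambda=\Lambda(k,\eps)$ with the following property: if $\phi\in\HH$ and $\|\phi\|_Q=1$, then $\|Sg-\partial\phi\|_{L^2(2Q)}\le\eps$ for some $g$ with $|g|\le\Lambda\chi_E$.

Suppose that this fails for a given $\Lambda$. By the Hahn--Banach theorem there is $h$, vanishing outside $2Q$, with $\|h\|_2=1$ and
$$\langle\partial\phi,h\rangle\ge\eps+\sup_{|g|\le\Lambda\chi_E}\langle Sg,h\rangle=\eps+\Lambda\int_E|S'h| .$$
Take a cutoff $\xi$ supported in $4Q$ and equal to $1$ on $3Q$. Then $\LL(\xi\phi)$ vanishes outside $4Q\setminus3Q$ and has $L^2$ norm at most $C$, so
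$$\langle\partial\phi,h\rangle=\langle S\LL(\xi\phi),h\rangle=\langle\LL(\xi\phi),S'h\rangle\le C\|S'h\|_{L^2(4Q\setminus3Q)}\le C .$$
Thus the solution $F\in\dot W^{1,2}$ of $\LL'F=h$ is $K$-quasiregular in $\Omega=\C\setminus\overline{2Q}$, and
\begin{equation}\label{three}
\|DF\|_2\le C,\qquad\|\partial F\|_{L^2(4Q\setminus3Q)}\ge c\,\eps,\qquad\int_E|\partial F|\le C/\Lambda .
\end{equation}

If the claim were false, there would be $K$-quasiregular maps $F_n$ in $\Omega$ and sets $E_n\subset Q^*$, $|E_n|\ge1/2$, satisfying \eqref{three} with $\Lambda=n$. We may assume $F_n(10)=0$. By Stoilow's factorization, $F_n=G_n\circ\psi_n$, where $\psi_n:\C\to\C$ is $K$-quasiconformal and fixes $0$ and $1$, and $G_n$ is holomorphic. By (Q3) and compactness, along a subsequence $\psi_n\to\psi$ and $G_n\to G$ locally uniformly, with $\psi$ quasiconformal and $G$ holomorphic in the domain $\psi(\Omega)$. Caccioppoli's inequality and the second bound in \eqref{three} show that $G$ is not constant. So $G_n'\circ\psi_n$ converges uniformly on $\overline{Q^*}$ to a function with finitely many zeros. Also $\|\psi_n\|_{Q^*}\approx1$. By (Q2) there is $t>0$ such that, for large $n$,
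$$|\partial F_n|=|G_n'\circ\psi_n|\,|\partial\psi_n|\ge t$$
on $Q^*$ outside a set of measure $1/4$. Then $\int_{E_n}|\partial F_n|\ge t/4$, against \eqref{three}. This proves the claim.

Apply the claim to the maps $\phi_1,\phi_2$ in \eqref{basis}. By Lemma \ref{point}, the resulting $g_1,g_2$ satisfy $|Sg_j-\partial\phi_j|\le C\eps W_Q$ on $Q$. Hence $W_Q\le|Sg_1|+|Sg_2|+2C\eps W_Q$. Take $\eps=1/(4C)$ and double $g_1$ and $g_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $[\omega]=[\omega]_{A_p(\LL)}$ and $\alpha=\max\{1,\frac1{p-1}\}$.

We begin with the upper bound, assuming $[\omega]<\infty$. Let $\FF$ be a finite nested sparse family, and let $m_Q$ be a median of $\omega$ on $E_Q$. We apply Lemma \ref{embed} to $(\LL,p,\omega)$ with the sets $E_Q\cap\{\omega\ge m_Q\}$. We also apply it to $(\LL',p',\sigma)$ with the sets $E_Q\cap\{\omega\le m_Q\}$, on which $\sigma\ge m_Q^{1-p'}$. Call the resulting numbers $\eps_Q$ and $\eps'_Q$. Since $(m_Q^{1-p'})^{-1/p'}=m_Q^{1/p}$, H\"older's inequality gives
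$$\sum_{Q\in\FF}\eps_Q\eps'_Q\,|Q|\Big(\fint_Q|g|\,W'_Q\Big)\Big(\fint_Q|h|\,W_Q\Big)\le C\|g\|_{L^p(\omega)}\|h\|_{L^{p'}(\sigma)} .$$
By definition $\eps_Q(\eps'_Q)^{p-1}\ge1/[\omega]$. Both $\alpha$ and $\alpha(p-1)$ are at least $1$, and $\eps_Q,\eps'_Q\le C$. So $[\omega]\ge c$ and
$$[\omega]^{-\alpha}\le\eps_Q^\alpha\,(\eps'_Q)^{\alpha(p-1)}\le C\eps_Q\eps'_Q .$$
By duality and monotone convergence, each of the nine sums in Theorem \ref{sparse} has $L^p(\omega)$ norm at most $C[\omega]^\alpha\|g\|_{L^p(\omega)}$. Thus for $g\in L^2$ and every square $Q_0$,
$$\|\chi_{Q_0}S(g\chi_{Q_0})\|_{L^p(\omega)}\le C[\omega]^\alpha\|g\|_{L^p(\omega)} .$$
As $Q_0$ increases to $\C$, the function on the left tends to $Sg$ in $L^2$. Fatou's lemma and \eqref{DfS} give $N_p(\omega)\le C[\omega]^\alpha$.

For the lower bound, assume $N=N_p(\omega)<\infty$. Then $\|Sg\|_{L^p(\omega)}\le N\|g\|_{L^p(\omega)}$ for $g\in L^2$, and by duality $\|S'h\|_{L^{p'}(\sigma)}\le N\|h\|_{L^{p'}(\sigma)}$ for $h\in L^2$. Given $Q$, let $m$ be a median of $\omega$ on $Q^*$. Lemma \ref{runge}, for $\LL$ with $E=Q^*\cap\{\omega\le m\}$ and for $\LL'$ with $E=Q^*\cap\{\omega\ge m\}$, yields
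$$\fint_QW_Q^p\,\omega\le CN^pm,\qquad\fint_Q(W'_Q)^{p'}\sigma\le CN^{p'}m^{1-p'} .$$
Therefore $[\omega]\le CN^{2p}$.

Finally, let $\omega\in A_p$ and $N<\infty$. Then $\B$ is bounded on $L^p(\omega)\subset L^1_{loc}$. By approximation, every $h\in L^p(\omega)$ is $\db f$ for some $f\in W^{1,1}_{loc}$ with $\partial f=\B h$. An entire function $F\in L^p(\omega)$ vanishes, because $\fint_Q|F|\le C\omega(Q)^{-1/p}\|F\|_{L^p(\omega)}\to0$ as $Q$ increases to $\C$. So $\db$ is a bijection from $\{f:Df\in L^p(\omega)\}/\C$ onto $L^p(\omega)$, and on this space $\LL f=T\db f$ with $T=I-\mu\B-\nu\overline\B$. Both $T$ and its $L^2$ inverse preserve the dense subspace $L^2\cap L^p(\omega)$ and are bounded there in the norm of $L^p(\omega)$, the latter by \eqref{apriori}. Hence $T$ is invertible on $L^p(\omega)$, and \eqref{apriori} extends by continuity.
\end{proof}

\section{Applications}\label{s4}

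To prove Theorem \ref{dini} we must estimate the moments of $W_Q$. We start with an excess decay estimate of Campanato type. Define $s\in(1,2)$ by $\frac1s=\frac12+\frac1{2+\tau}$, fix $\phi\in\HH\setminus\{0\}$, and put
$$e(Q)=\frac1{\|\phi\|_Q}\,\inf_{a\in\C}\Big(\fint_Q|\partial\phi-a|^s\Big)^{1/s}\le1 .$$

\begin{lem}\label{decay}
There is $\theta=\theta(k)\in(0,1)$ such that $e(\theta Q)\le\frac12e(Q)+C\delta(Q)$ for every $Q$.
\end{lem}

\begin{proof}
Let $Q=Q(0,1)$, $\|\phi\|_Q=1$ and $\delta=\delta(Q)$. Let $\LL_0$ be the operator with coefficients $\mu_Q,\nu_Q$. By Brouwer's theorem, the system
$$\lambda=\mu_Q+\lambda\kappa\,\overline{\nu_Q},\qquad\kappa=\nu_Q+\lambda\kappa\,\overline{\mu_Q}$$
has a solution with $|\lambda|,|\kappa|\le k$. A computation shows that if $\LL_0F=0$, then $F-\kappa\overline F$ is a holomorphic function of $z+\lambda\overline z$.

For $\LL_0$ the spaces $\HH$, $\HH'$ consist of linear maps, so Theorem \ref{main} gives the unweighted $L^s$ estimate. By H\"older's inequality and (Q2), the solution $r\in\dot W^{1,2}$ of $\LL_0r=\chi_Q(\LL_0-\LL)\phi$ therefore satisfies $\|Dr\|_s\le C\delta$. The function $F=\phi-r$ solves $\LL_0F=0$ in $Q$. Subtracting a linear solution and using Cauchy's estimates, we get $|D^2F|\le C(e(Q)+\delta)$ on $\frac12Q$. Thus, for $\theta\le1/2$,
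\begin{equation}\label{camp}
\|\phi\|_{\theta Q}\;e(\theta Q)\le C_1\theta\,e(Q)+C\theta^{-2}\delta .
\end{equation}

We claim that there is $c_1=c_1(k)>0$ such that $\|\phi\|_{\theta Q}\ge c_1$ whenever $\delta\le\delta_0(k,\theta)$. Indeed, take a sequence of operators and normalized maps with $\delta\to0$. A subsequence converges locally uniformly, and weakly in $W^{1,2}_{loc}$, to a $K$-quasiconformal map $\psi$ of $\C$ which solves a constant coefficient equation in $Q$ and has $\diam\psi(Q)\approx1$. After the two linear changes of variables above, $\psi$ is conformal on a parallelogram of size $\approx1$, whose image contains a disc of radius $c$ about $\psi(0)$. Schwarz's lemma for the inverse bounds the derivative at $0$ from below, and then Cauchy's estimate gives $\diam\psi(\theta Q)\ge c\,\theta$. The claim follows from (Q1).

Fix $\theta=\min\{1/2,c_1/(2C_1)\}$. If $\delta\le\delta_0$ the lemma follows from \eqref{camp}. Otherwise $e(\theta Q)\le1\le\delta/\delta_0$.
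\end{proof}

The next proof splits $\log|\partial\phi|$ into a bounded part and a part with small $BMO$ norm, in the spirit of Garnett and Jones \cite{GJ}.

\begin{lem}\label{moments}
There are $c,C>0$, depending only on $k$, such that for every $Q$, $\eps>0$ and $|t|\le c/\eps$,
$$\fint_Q\Big(\frac{|\partial\phi|}{\|\phi\|_Q}\Big)^t\le C\exp\big(C|t|\,(1+\Gamma(\eps))\big).$$
\end{lem}

\begin{proof}
Let $b=\log|\partial\phi|$, $q=(1+s)/2$ and $o(P)=(\fint_P|b-b_P|^q)^{1/q}$. The function $x=|\partial\phi|/(\fint_P|\partial\phi|^s)^{1/s}$ satisfies $(\fint_P|x-1|^s)^{1/s}\le Ce(P)$, and by (Q2) all moments of $\log x$ on $P$ are bounded. Since $|\log x|\le2|x-1|(1+|\log x|)$, H\"older's inequality gives $o(P)\le Ce(P)$.

If $z\in P$ and $2\ell(P)\le r\le4\ell(P)$, then $P\subset Q(z,r)$, and iterating Lemma \ref{decay} we find
$$o(P)\le Ce(Q(z,r))\le C_2\sum_{j\ge1}2^{-j}\,\delta\big(Q(z,\theta^{-j}r)\big).$$
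Call a dyadic subsquare $P$ of $Q$ \emph{bad} if $o(P)>2C_2\eps$, and \emph{good} otherwise. For bad $P$,
$$o(P)\le2\big(o(P)-C_2\eps\big)\le2C_2\sum_{j\ge1}2^{-j}\big(\delta(Q(z,\theta^{-j}r))-\eps\big)_+ .$$
Integrating against $dr/r$ and summing, we get $\sum_{P\ni z,\ P\text{ bad}}o(P)\le C\Gamma(\eps)$ for every $z\in Q$.

Let $\Delta_Pb=\sum_{P'}(b_{P'}-b_P)\chi_{P'}$, where $P'$ runs over the four children of $P$. On $Q$ write $b-b_Q=b_1+b_2$, where $b_1$ is the sum of the $\Delta_Pb$ over good squares and $b_2$ the sum over bad ones. Since $|\Delta_Pb|\le4o(P)\chi_P$, we have $|b_2|\le C\Gamma(\eps)$. On a dyadic square $R$, the function $b_1-(b_1)_R$ vanishes outside the maximal good squares $P\subset R$. On each of these it is a martingale transform of $(b-b_P)\chi_P$. Martingale transforms are bounded on $L^q$, so $b_1$ has dyadic $BMO$ norm at most $C\eps$. By the John--Nirenberg inequality, $\fint_Qe^{tb_1}\le C$ for $|t|\le c/\eps$. Finally, $|b_Q-\log\|\phi\|_Q|\le C$ by (Q2).
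\end{proof}

\begin{proof}[Proof of Theorem \ref{dini}]
Both $[\omega]_{A_p}$ and $[\sigma]_{A_{p'}}$ are at most $A$. By the sharp reverse H\"older inequality \cite{HP}, for $r=1+c/A$ we have $(\fint_Q\omega^r)^{1/r}\le2\fint_Q\omega$, and likewise for $\sigma$. Since $r'\le CA$, H\"older's inequality, \eqref{basis} and Lemma \ref{moments} give
\begin{equation}\label{holder}
\fint_QW_Q^p\,\omega\le2\Big(\fint_QW_Q^{pr'}\Big)^{1/r'}\fint_Q\omega\le Ce^{C\Gamma(c/A)}\fint_Q\omega .
\end{equation}
The operator $\LL'$ has the same function $\Gamma$, so the other factor of $[\omega]_{A_p(\LL)}$ is estimated in the same way. Hence $[\omega]_{A_p(\LL)}\le Ce^{C\Gamma(c/A)}[\omega]_{A_p}$, and Theorem \ref{main} gives \eqref{dinibound}.

Now let $\Gamma(\eps)<\infty$ for all $\eps>0$, and let $\omega$ be any weight with $N_p(\omega)<\infty$. In the rest of this proof, constants may depend on $\Gamma$ and $N_p(\omega)$. Fix nonzero $\phi\in\HH$ and $\psi\in\HH'$, and put $u=|\partial\phi|^p\omega$ and $v=|\partial\psi|^{p'}\sigma$, so that $uv^{p-1}=|\partial\phi\,\partial\psi|^p$. By Theorem \ref{main} and (Q2),
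$$\Big(\fint_Qu\Big)\Big(\fint_Qv\Big)^{p-1}\le C\|\phi\|_Q^p\|\psi\|_Q^p\le C\exp\fint_Q\big(\log u+(p-1)\log v\big).$$
By Jensen's inequality, $\fint_Qu\le C\exp\fint_Q\log u$, and the same holds for $v$. So $u$ and $v$ are $A_\infty$ weights and satisfy a reverse H\"older inequality. Lemma \ref{moments}, now with negative $t$, gives
$$\fint_Q\omega\le C\|\phi\|_Q^{-p}\fint_Qu,\qquad\fint_Q\sigma\le C\|\psi\|_Q^{-p'}\fint_Qv .$$
The last two displays show that $\omega\in A_p$.
\end{proof}

The factor $A$ in \eqref{dinibound} is needed already for $\mu=\nu=0$. Radial stretchings show that the exponential factor is needed too. Let $\gamma:[0,\infty)\to[0,k]$ be any nonincreasing $1$-Lipschitz function tending to $0$, and set $\gamma(t)=\gamma(0)(1+t)_+$ for $t<0$. Consider the continuous, compactly supported coefficients
$$\mu(z)=-\gamma\Big(\log\frac1{|z|}\Big)\frac z{\overline z},\qquad\nu=0,$$
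and put $G(\eps)=\int_0^\infty(\gamma(t)-\eps)_+\,dt$.

\begin{lem}\label{radial}
There are absolute constants $c,c'>0$ such that, for these coefficients and $0<\alpha\le2$,
$$N_p(|z|^{\alpha-2})\ge c\,e^{G(\alpha/p)}\ge c'e^{\Gamma(\alpha/p)} .$$
\end{lem}

\begin{proof}
With $t=\log(1/|z|)$, the map $\phi(z)=z\exp\int_{-1}^t\frac{2\gamma}{1+\gamma}$ belongs to $\HH$ and equals $z$ for $|z|\ge3$. For $t\ge0$ it satisfies $|\partial\phi|\ge\frac12\exp\int_0^t\gamma$. Let $\omega=|z|^{\alpha-2}$ and $f=\xi\phi$, where $\xi$ is a fixed cutoff equal to $1$ for $|z|\le3$. Then $\|\LL f\|_{L^p(\omega)}\le C$, whereas
$$\|Df\|_{L^p(\omega)}^p\ge2^{-p}\int_0^\infty\exp\Big(p\int_0^t\big(\gamma-\tfrac\alpha p\big)\Big)dt\ge2^{-p}e^{-2}\,e^{pG(\alpha/p)} .$$
For the last step, integrate over $[t_0,t_0+1]$, where $t_0\ge0$ is the first point with $\gamma\le\alpha/p$.

It remains to see that $\Gamma\le G+C$. We have $\delta(Q(z,r))\le Cr/|z|$ for $r\le|z|$, because $|D\mu(z)|\le C/|z|$. Also $\delta(Q(z,r))\le C/r$ for $r\ge1/2$. In the remaining range $|z|<r<1/2$ the square lies in the disc of radius $2r$ about $0$, so $\delta(Q(z,r))\le\gamma(\log\frac1{2r})$.
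\end{proof}

For $p\ge2$ the weight $|z|^{\alpha-2}$ has $A\approx1/\alpha$, so $N_p(\omega)\ge c\exp\Gamma(C/A)$ in these examples. For $p<2$ the same follows by duality. Since $\gamma$ may decay as slowly as we like, the constant in the theorem of Clop and Cruz can grow faster than any prescribed function of $[\omega]_{A_p}$, even for one fixed continuous $\mu$. Similarly, \eqref{powers} with $\beta=-\alpha/p$ shows that the threshold $c/A$ for the $BMO$ norm has the right order.

For Sobolev coefficients \eqref{dinibound} takes the following form.

\begin{cor}\label{sobolev}
If $\|D\mu\|_2+\|D\nu\|_2\le L$, then $N_p(\omega)\le CA\,e^{CL^2A}$ for $\omega\in A_p$. Moreover, with $p^*=\max\{p,p'\}$,
$$N_p(1)\le C(k)\,p^*\exp\big(C(k)L^2p^*\big).$$
\end{cor}

\begin{proof}
The Sobolev--Poincar\'e inequality gives $\delta(Q)\le C\ell(Q)\fint_Q(|D\mu|+|D\nu|)$. Then Hardy's inequality gives $\int_0^\infty\delta(Q(z,r))^2\,dr/r\le CL^2$. Since $(\delta-\eps)_+\le\delta^2/\eps$, we get $\Gamma(\eps)\le CL^2/\eps$, and the first bound follows.

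Recall Rubio de Francia's construction: every nonzero $h\in L^q$, $1<q<\infty$, has a majorant $\mathcal Rh\ge|h|$ with $\|\mathcal Rh\|_q\le2\|h\|_q$ and $[\mathcal Rh]_{A_1}\le Cq'$, where $C$ is absolute. For $p>2$, pair $|Df|^2$ with $h\in L^{(p/2)'}$ and apply the first bound in $L^2(\mathcal Rh)$. For $p<2$ use duality.
\end{proof}

For $\nu=0$, Di Plinio, Green and Wick \cite[Section 2]{DGW} obtained the unweighted bound $C\exp(CL^2(p^*)^2)$. The first power of $p^*$ in the exponent is the correct one. Indeed, for large $p$ take $\alpha=2$ in Lemma \ref{radial}, and let $\gamma$ equal $4/p$ on $[0,n]$ and decrease linearly to $0$ on $[n,n+1]$. Then $\|\mu\|_{W^{1,2}}^2\le C(n+1)/p^2$ and $G(2/p)\ge2n/p$. So $n=cL^2p^2$ gives $N_p(1)\ge c\exp(cL^2p)$.

\begin{proof}[Proof of Corollary \ref{class}]
If (b) holds, the first inequality in \eqref{holder} and its analogue for $\sigma$ show that $[\omega]_{A_p(\LL)}<\infty$ for every $\omega\in A_p$. Then Theorem \ref{main} gives (a).

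Assume (a), and let $\omega\in A_p$. Let $f\in\dot W^{1,2}$ be nonconstant with $\LL f\in L^p(\omega)$, and let $f_1$ solve $\LL f_1=\LL f$ with $Df_1\in L^p(\omega)$. The weight $\omega_1=(\mathcal R|Df|)^{2-p}$, formed with $q=2$, is in $A_p$, and $Df\in L^p(\omega_1)$. Uniqueness for the $A_p$ weight $\min(\omega,\omega_1)$ shows that $f-f_1$ is constant. By the open mapping theorem, $N_p(\omega)<\infty$.

Suppose that $S$ is unbounded on some $L^q$. Choose $g_n,h_n\in L^2$ with $\|g_n\|_q,\|h_n\|_{q'}\le2^{-n}$ and $\langle Sg_n,h_n\rangle\to\infty$. Put $u=\mathcal R(\sum|g_n|)\in L^q$ and $v=\mathcal R(\sum|h_n|)\in L^{q'}$. Then $\omega=u^{1-p}v\in A_p$, and both $\int|g_n|^p\omega$ and $\int|h_n|^{p'}\sigma$ are at most $\int uv<\infty$. This contradicts $N_p(\omega)<\infty$. Hence $[1]_{A_q(\LL)}<\infty$ for all $q$, by Theorem \ref{main}. Both factors in this characteristic are bounded below by \eqref{lower}, so (b) follows.
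\end{proof}

\begin{proof}[Proof of Corollary \ref{div}]
Let $J$ be the rotation by $\pi/2$. The pairs $(u,F)$ in the statement are exactly those with $F=\mathbf a\nabla u+J\nabla v$ and $f=u+iv\in\dot W^{1,2}$. At each point, $F$ and $\LL f$ are real linear functions of $Df$. They have the same kernel, and $k$ is controlled by the ellipticity bounds \cite[Section 1.3]{AN}. Each of $|F|$ and $|\LL f|$ is comparable to the distance from $Df$ to this kernel. Hence $|F|\approx|\LL f|$ and $|Df|\approx|\nabla u|+|F|$, and Theorem \ref{main} applies.
\end{proof}

We finish with two questions raised in the last section of \cite{CC}, both for compactly supported $VMO$ coefficients. The first is whether the regularity of the Jacobian proved there for $\nu=0$ persists for general $\nu$. It does. By Lemma \ref{moments}, $J(\cdot,\phi)^t\in A_q$ for all $t\in\R$, $q>1$ and $\phi\in\HH\setminus\{0\}$. Moreover, for $t>0$,
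$$\fint_{\phi(Q)}J(\cdot,\phi^{-1})^{-t}=\frac1{|\phi(Q)|}\int_QJ(\cdot,\phi)^{1+t}\le C(t,\mu,\nu)\Big(\frac{|\phi(Q)|}{|Q|}\Big)^t .$$
By quasisymmetry, $J(\cdot,\phi^{-1})\in A_q$ for every $q>1$.

The second is whether the a priori estimate in $L^2(\omega)$ for $\db f-\lambda\Im\partial f$, which is the case $\mu=-\nu=\lambda/2i$, forces $\omega\in A_2$. By Theorem \ref{dini} it does, if the estimate is required on $\dot W^{1,2}$. If it is required only on $C_c^\infty$, as in \cite{CC}, it does not. The reason is the classical behavior of power weights outside the Muckenhoupt range (compare \cite{McO}). For $f\in C_c^\infty$, the identity $z\partial f=\partial(zf)-f$, Hardy's inequality and $|z|\in A_2$ give
$$\|\partial f\|_{L^2(|z|^3)}\le C\|D(zf)\|_{L^2(|z|)}\le C\|\db f\|_{L^2(|z|^3)} .$$
So for $\omega=1+|z|^3\notin A_2$ and any compactly supported $\mu,\nu$,
$$\|Df\|_{L^2(\omega)}\le C\|\db f\|_{L^2(\omega)}\le C\|\LL f\|_{L^2(\omega)}+C\|Df\|_2\le C\|\LL f\|_{L^2(\omega)},$$
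with $C$ depending also on the supports. This is why \eqref{apriori} is posed on $\dot W^{1,2}$.

The upper exponent in Theorem \ref{main} is optimal, but we have not determined the lower one.

\begin{quest}
What is the largest $\beta$ such that $N_p(\omega)\ge c(k,p)\,[\omega]_{A_p(\LL)}^{\beta}$ for all coefficients and all weights?
\end{quest}

\end{document}
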